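\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Solitary waves at all non-resonant speeds]{Solitary waves of the Boussinesq-Full dispersion systems at all non-resonant speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the one-dimensional Boussinesq-Full dispersion systems for internal waves with $c<0$ or $bd>0$ have a solitary wave at every speed that is not the phase velocity of a linear wave. No Hamiltonian structure is assumed, the depth is arbitrary, and supersonic speeds are included. The Fourier transforms of our waves keep one sign. In that class the range of speeds is optimal, and the result does not extend to the two remaining, quasilinear, families of systems.
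\end{abstract}

\maketitle

\section{Introduction}

We study the solitary waves of a family of two-way models for the interface between two layers of ideal fluid under a rigid lid. These are the Boussinesq-Full dispersion (B-FD) systems of Bona, Lannes and Saut \cite{BLS}. In one space dimension they read
\begin{equation}\label{BFD}
\left\{\begin{array}{l}
J_b\partial_t\zeta+\mathcal L_{\mu_2}\partial_x v-\frac{\epsilon}{\gamma}\partial_x(\zeta v)=0,\\[3pt]
J_d\partial_t v+(1-\gamma)J_c\partial_x\zeta-\frac{\epsilon}{2\gamma}\partial_x(v^2)=0,
\end{array}\right.
\end{equation}
where $J_b=1-\mu b\partial_x^2$, $J_d=1-\mu d\partial_x^2$, $J_c=1+\mu c\partial_x^2$, and $\mathcal L_{\mu_2}$ has the symbol
$$
L(k)=\frac1\gamma-\frac{\sqrt\mu}{\gamma^2}|k|\coth(\sqrt{\mu_2}|k|)-\frac\mu\gamma\Big(a-\frac1{\gamma^2}\coth^2(\sqrt{\mu_2}|k|)\Big)k^2 .
$$
Here $\zeta$ is the elevation of the interface, $v$ is a velocity, $\gamma\in(0,1)$ is the density ratio, and $\epsilon,\mu>0$ measure nonlinearity and dispersion. The parameter $\mu_2\in(0,+\infty]$ measures the depth of the lower layer; for $\mu_2=+\infty$ the hyperbolic cotangent is replaced by $1$. We always assume the condition of linear well-posedness
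\begin{equation}\label{abcd}
a\le0,\qquad c\le0,\qquad b\ge0,\qquad d\ge0 .
\end{equation}
The derivation in \cite{BLS} also gives $a+b+c+d=\frac13$ and $c+d\ge0$, but our existence result does not need these relations. The system is Hamiltonian when $b=d$. For the Cauchy problem see \cite{Cung,SX}.

A \emph{solitary wave} of speed $\omega$ is a solution $\zeta=\xi(x-\omega t)$, $v=\nu(x-\omega t)$ whose profile $(\xi,\nu)\in H^1(\R)\times H^1(\R)$ is real and non-zero. The profile solves
\begin{equation}\label{soli}
\left\{\begin{array}{l}
-\omega J_b\xi+\mathcal L_{\mu_2}\nu=\frac\epsilon\gamma\xi\nu,\\[3pt]
-\omega J_d\nu+(1-\gamma)J_c\xi=\frac{\epsilon}{2\gamma}\nu^2 .
\end{array}\right.
\end{equation}
By the symmetry $(\xi,\nu,\omega)\mapsto(\xi,-\nu,-\omega)$ we may take $\omega\ge0$. The linear waves of wave number $k$ travel at the phase velocities $\pm\Omega(k)$, where
$$
\Omega(k)=\left(\frac{(1-\gamma)(1-\mu ck^2)L(k)}{(1+\mu bk^2)(1+\mu dk^2)}\right)^{1/2}>0 .
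$$
We call $\omega$ \emph{resonant} if it lies in the interval $\mathcal R=\{\Omega(k):k\in\R\}$. A non-resonant speed is either \emph{subsonic} ($\omega<\Omega(k)$ for all $k$) or \emph{supersonic} ($\omega>\Omega(k)$ for all $k$).

The first existence theorem for \eqref{soli} is due to Angulo Pava and Saut \cite{AS}. It concerns the Hamiltonian case $b=d$, the speeds
\begin{equation}\label{ASrange}
|\omega|<(1-\gamma)\min\{1,|c|/b\},
\end{equation}
and a parameter $\mu_2$ that is infinite or large enough. Dougalis, Dur\'an and Saridaki \cite[Appendix A]{DDS2} enlarged the interval \eqref{ASrange}, again for $b=d$, and explored the non-Hamiltonian case numerically. Both proofs use concentration-compactness and rest on the positivity of the quadratic part of the action. This confines them to $b=d$ and to subsonic speeds. We know of no existence theorem for \eqref{soli} at non-zero speed when $b\neq d$, and of none at supersonic speeds. Other ranges of parameters, and non-existence, are listed as open problems in \cite{AS}.

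We say that a solitary wave has a \emph{one-signed spectrum} if $\hat\xi,\hat\nu\ge0$ almost everywhere or $\hat\xi,\hat\nu\le0$ almost everywhere. Our main result determines all the speeds of such waves.

\begin{teo}\label{main}
Let $\gamma\in(0,1)$, $\epsilon,\mu>0$ and $\mu_2\in(0,+\infty]$. Assume \eqref{abcd} and
\begin{equation}\label{semi}
c<0\qquad\text{or}\qquad bd>0 .
\end{equation}
Let $\omega\ge0$.
\begin{enumerate}
\item[(a)] If $\omega\notin\mathcal R$, then \eqref{soli} has a non-trivial even solution $(\xi,\nu)\in H^\infty(\R)\times H^\infty(\R)$. The functions $\hat\xi$ and $\hat\nu$ are everywhere positive if $\omega$ is subsonic, and everywhere negative if $\omega$ is supersonic.
\item[(b)] If $\omega\in\mathcal R$, then there is no solitary wave of speed $\omega$ with a one-signed spectrum.
\end{enumerate}
\end{teo}

\begin{remark}
We comment on the scope of the theorem.
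\begin{enumerate}
\item If $c<0$ and $bd>0$, the non-resonant speeds form a subsonic interval and a supersonic half-line. If $c<0$ and $bd=0$, they are all subsonic. If $c=0$ and $bd>0$, the interval \eqref{ASrange} is empty, whereas we obtain $\omega=0$ and all $\omega>\max\Omega$. We claim no novelty for subsonic speeds when $b=d$; see also Remark \ref{compare}.
\item Subsonic waves are waves of elevation, $\xi(0)=\max|\xi|$. Supersonic waves are waves of depression, $\xi(0)=-\max|\xi|$. They decay exponentially if $\mu_2<+\infty$, and are $O(x^{-2})$ if $\mu_2=+\infty$ (Theorem \ref{decay}).
\item Condition \eqref{semi} leaves out only the quasilinear systems $b=c=0$ and $c=d=0$. Part (a) is false for them in general, even when $a+b+c+d=\frac13$ (Theorem \ref{quasi}).
\item Under \eqref{abcd} and \eqref{semi} alone, the sign condition cannot be removed from (b). An explicit example is given in Section \ref{example}.
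\end{enumerate}
\end{remark}

The proof does not use a variational structure. At a non-resonant speed $\omega>0$, the four entries of the inverse of the matrix symbol in \eqref{soli} have the same sign. The system then becomes a fixed point problem for a positive quadratic operator acting on $(\hat\nu,\hat\xi)$. The use of positive operators to construct solitary waves goes back to Benjamin, Bona and Bose \cite{BBB}. It was carried out on the Fourier side by Benjamin \cite{Be} and, for systems, by Bona and Chen \cite{BC}; see also \cite{DDS1}. That theory works in cones of functions decreasing on the half-line, which calls for monotonicity assumptions on the kernels or on the symbols. Our symbols are in general not monotone, and we use positivity alone.

The difficulty is then that the approximate solutions may converge to a constant or to a periodic wave. We avoid this by following their right edge, which gives a non-zero solution that decays at $+\infty$. An a priori bound shows that its Fourier transform is a finite measure. By a classical lemma of Rajchman, the total variation of that measure is the transform of a function that decays at \emph{both} ends. It is a subsolution, and a monotone iteration turns it into a solitary wave.

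Section \ref{sec2} carries out this argument for a class of convolution systems, and Section \ref{sec3} applies it to \eqref{soli}. Regularity and decay are proved in Section \ref{sec4}, and the non-existence results in Section \ref{sec5}. Section \ref{sec6} treats the $abcd$ systems for surface waves, and Section \ref{sec7} lists open problems. Two classical tools are recalled in the Appendix.

\vspace{0.3cm}
\noindent{\bf Notations.}
We write $\|\cdot\|_p$ for the norm of $L^p(\R)$, $C_0(\R)$ for the continuous functions vanishing at infinity, and $\jb k=1+|k|$. For a finite complex measure $g$ we set $\check g(x)=\int e^{ikx}\,dg(k)$, and $|g|$ is its total variation measure. The Fourier transform $u\mapsto\hat u$ is the inverse of $g\mapsto\check g$, so that $\widehat{uv}=\hat u*\hat v$. The multiplier with symbol $m$ is $m(D)$. For $U=(u_1,u_2)$ we put $|U|=|u_1|+|u_2|$. Inequalities between pairs of functions or measures are componentwise.

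\section{Existence of solitary wave solutions for a class of convolution systems}\label{sec2}

In this section we consider the equation
\begin{equation}\label{abs}
U=M(D)Q(U),\qquad U=(u_1,u_2),\qquad Q(U)=(2u_1u_2,\,u_1^2),
\end{equation}
where $M=(m_{ij})$ is a $2\times2$ matrix of functions such that
\begin{equation}\label{H}
m_{ij}\in H^1(\R),\qquad m_{ij}\ \text{is even},\qquad 0<m_{ij}(k)\le C\jb k^{-1}\quad\text{for all }k\in\R .
\end{equation}
The operator $M(D)$ is the convolution with a real matrix $K=(K_{ij})$. Since $\jb xK_{ij}\in L^2(\R)$, we have $K_{ij}\in L^1(\R)$. Put
$$
G=\sum_{i,j}|K_{ij}|,\qquad \kappa=\|G\|_1 .
$$
Then $m_{ij}\le\|K_{ij}\|_1$, and $|K*Q(U)|\le G*|U|^2$ because $|Q(U)|\le|U|^2$.

\begin{teo}\label{abstract}
Under \eqref{H}, equation \eqref{abs} has a non-zero solution in $C_0(\R)^2$ of the form $U=\check f$, where $f$ is a pair of non-negative, even, finite measures.
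\end{teo}

For a pair $f=(f_1,f_2)$ of finite measures, let $\|f\|=|f_1|(\R)+|f_2|(\R)$ and
$$
q(f)=(2f_1*f_2,\,f_1*f_1),\qquad T(f)=Mq(f).
$$
Then $\check f$ solves \eqref{abs} if and only if $f=T(f)$. The map $T$ is continuous for $\|\cdot\|$, and it preserves the order between non-negative pairs.

We first solve a localized problem. Fix an even function $\rho\in C_c^\infty(-1,1)$ with $\rho\ge0$ and $\int\rho=1$, and let $\chi=\check\rho$. Thus $\chi$ is real, $\chi(0)=1$, $|\chi|\le1$ and $|\chi'|\le1$. For $0<\delta\le1$ put $\rho_\delta=\delta^{-1}\rho(\cdot/\delta)$ and
$$
T_\delta(f)=M\big(\rho_\delta*q(f)\big).
$$
In the physical variable this multiplies the nonlinearity by $\chi(\delta x)$. The map $T_\delta$ preserves the closed cone
$$
\mathcal C=\{f\in L^1(\R)^2: f_1,f_2\ \text{are even and non-negative}\}.
$$
For $g\in L^1(\R)$ with $g\ge0$, and $n\in\mathbb Z$, we write
$$
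I_n=[n-\tfrac12,n+\tfrac12],\qquad g[n]=\int_{I_n}g,\qquad N(g)=\Big(\sum_n g[n]^2\Big)^{1/2}\le\|g\|_1 .
$$

\begin{prop}\label{apriori}
Let $e=(\rho,0)$. There is a constant $C$ such that, whenever $f\in\mathcal C$, $t\ge0$ and $\delta\in(0,1]$ satisfy $f=T_\delta(f)+te$,
\begin{equation}\label{bound}
f_1[n]+f_2[n]\le C\jb n^{-3/2}\qquad\text{for all }n\in\mathbb Z .
\end{equation}
\end{prop}

The proof uses two elementary inequalities.

\begin{lema}\label{conv}
Let $g,g'\in L^1(\R)$ be even and non-negative, and let $\delta\in(0,1]$. Then
\begin{enumerate}
\item[(a)] $\displaystyle\int_{-2}^2\rho_\delta*g*g\ge N(g)^2$;
\item[(b)] $\displaystyle(\rho_\delta*g*g')[n]\le\sum_{|i+j-n|\le2}g[i]\,g'[j]\le5N(g)N(g')$.
\end{enumerate}
\end{lema}

\begin{proof}
The squares $I_n\times I_{-n}$ have disjoint interiors and lie in $\{|k_1+k_2|\le1\}$. Hence $\int_{-1}^1g*g\ge\sum_ng[n]g[-n]=N(g)^2$. This gives (a), because $\rho_\delta$ is a probability density supported in $[-1,1]$.

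If $k_1\in I_i$, $k_2\in I_j$, $|k_3|\le1$ and $k_1+k_2+k_3\in I_n$, then the integer $i+j-n$ has modulus at most $2$. This is the first inequality in (b). The second is the Cauchy-Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
All constants are independent of $f$, $t$ and $\delta$. Let $p=\rho_\delta*q(f)\ge0$, so that
\begin{equation}\label{comp}
f_1=m_{11}p_1+m_{12}p_2+t\rho,\qquad f_2=m_{21}p_1+m_{22}p_2 .
\end{equation}
Let $c_1=\min_{[-2,2]}m_{12}>0$. By Lemma \ref{conv}(a),
$$
c_1N(f_1)^2+t\le\int_{-2}^2f_1\le\sqrt5\,N(f_1).
$$
Therefore $N(f_1)\le C$ and $t\le C$.

Next, \eqref{comp} gives $f_2\le\Lambda f_1$, where $\Lambda=\max\{m_{21}/m_{11},m_{22}/m_{12}\}$ is continuous. Hence $\sum_{|n|\le R}f_2[n]^2\le C_R$ for every $R\ge1$. On the other hand, Lemma \ref{conv}(b) and \eqref{H} give $f_2[n]\le C\jb n^{-1}(N(f_2)+1)$. Thus
$$
N(f_2)^2\le C_R+CR^{-1}\big(N(f_2)^2+1\big),
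$$
with $C$ independent of $R$. Taking $R$ large, we obtain $N(f_2)\le C$.

Now \eqref{comp} and Lemma \ref{conv}(b) yield $f_1[n]+f_2[n]\le C\jb n^{-1}$. We insert this in the first inequality of Lemma \ref{conv}(b). Since $\sum_j\jb j^{-1}\jb{n-j}^{-1}\le C\jb n^{-1/2}$, we find $p_1[n]+p_2[n]\le C\jb n^{-1/2}$. One more use of \eqref{comp} gives \eqref{bound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abstract}]
Put $r=1/(2\kappa)$. We proceed in four steps.

\smallskip
\emph{Step 1: the localized problem.} Fix $\delta\in(0,1]$. The map $T_\delta:\mathcal C\to\mathcal C$ is continuous. If $f$ stays in a bounded set, then $\rho_\delta*q(f)$ is bounded in $W^{1,1}\cap L^2$. By \eqref{H}, $T_\delta(f)$ is then bounded in $W^{1,1}$, and its mass outside $[-R,R]$ is $O(1/R)$. So $T_\delta$ is compact, by the Kolmogorov-Riesz criterion.

Since $\|T_\delta(f)\|\le\kappa\|f\|^2$, we have $f\ne\lambda T_\delta(f)$ when $\|f\|=r$ and $0\le\lambda\le1$. By Proposition \ref{apriori}, we have $f\neq T_\delta(f)+te$ for all $t\ge0$ when $\|f\|$ is large. Theorem \ref{kras} provides $f^\delta\in\mathcal C$ with $f^\delta=T_\delta(f^\delta)$ and $\|f^\delta\|>r$. The real function $U^\delta=(f^\delta)^\vee$ belongs to $C_0(\R)^2$ and satisfies
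\begin{equation}\label{loc}
U^\delta=K*\big(\chi(\delta\,\cdot)Q(U^\delta)\big),\qquad |U^\delta(0)|=\|f^\delta\|>r .
\end{equation}
Let $x_\delta$ be the largest point at which $|U^\delta|=r$. Define
$$
g^\delta(k)=e^{ikx_\delta}f^\delta(k),\qquad V^\delta=(g^\delta)^\vee=U^\delta(\cdot+x_\delta).
$$
Then $|V^\delta(0)|=r$, and $|V^\delta|\le r$ on $[0,+\infty)$.

\smallskip
\emph{Step 2: the limit $\delta\to0$.} By \eqref{bound}, the measures $f^\delta$ and $g^\delta$ are bounded and tight. Along a sequence $\delta\to0$ they converge, against all bounded continuous functions, to finite measures $f^*\ge0$ and $g$. We may also assume that $\chi(\delta x_\delta)\to\theta\in[-1,1]$.

For $\varphi\in C_0(\R)$ and $i=1,2$, the inequality $|\int\varphi\,dg_i|\le\int|\varphi|\,df_i^*$ holds in the limit. Hence
\begin{equation}\label{dom}
|g_i|\le f_i^* .
\end{equation}
The functions $U^\delta$ and $V^\delta$ are uniformly bounded, and they converge pointwise to $(f^*)^\vee$ and $V=\check g$. For each fixed $x$ we have $\chi(\delta x)\to1$ and $\chi(\delta x+\delta x_\delta)\to\theta$. Dominated convergence in \eqref{loc}, and in its translate by $x_\delta$, gives
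\begin{equation}\label{lim}
f^*=T(f^*),\qquad g=\theta\,T(g).
\end{equation}
Moreover $V$ is real, $|V(0)|=r$, and $|V|\le r$ on $[0,+\infty)$. In particular $g\ne0$.

\smallskip
\emph{Step 3: a decaying subsolution.} Let $\lambda=\limsup_{x\to+\infty}|V(x)|$, so that $\lambda\le r$. By \eqref{lim}, $|V|\le G*|V|^2$. As $V$ is bounded, Fatou's lemma gives $\lambda\le\kappa\lambda^2\le\lambda/2$. Therefore $V(x)\to0$ as $x\to+\infty$.

Put $f^{(0)}=(|g_1|,|g_2|)\ne0$. These measures are even, because $V$ is real. By Lemma \ref{raj}, $(f^{(0)})^\vee\in C_0(\R)^2$. Finally, we have $|g_i*g_j|\le|g_i|*|g_j|$, $|\theta|\le1$ and $m_{ij}>0$. So \eqref{dom} and \eqref{lim} imply
$$
f^{(0)}\le T(f^{(0)}),\qquad f^{(0)}\le f^*=T(f^*).
$$

\smallskip
\emph{Step 4: monotone iteration.} Define $f^{(n+1)}=T(f^{(n)})$. Since $T$ preserves order,
$$
f^{(0)}\le f^{(1)}\le f^{(2)}\le\dots\le f^* .
$$
An increasing bounded sequence of measures converges in total variation. Its limit $f$ is even, and satisfies $f=T(f)$ and $f\ge f^{(0)}\neq0$.

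The space $C_0(\R)$ is stable under products and under convolution with $L^1(\R)$. By induction, $(f^{(n)})^\vee\in C_0(\R)^2$ for all $n$. These functions converge uniformly to $\check f$, so $\check f\in C_0(\R)^2$.
\end{proof}

\section{Existence of solitary wave solutions for the B-FD systems}\label{sec3}

We begin by normalizing \eqref{soli}. Put $h=\sqrt{\mu_2/\mu}\in(0,+\infty]$ and
$$
\omega=\sqrt{\frac{1-\gamma}{\gamma}}\;s,\qquad \xi(z)=\frac2\epsilon\,\eta\Big(\frac z{\sqrt\mu}\Big),\qquad\nu(z)=\frac{2\sqrt{\gamma(1-\gamma)}}{\epsilon}\,u\Big(\frac z{\sqrt\mu}\Big).
$$
Then \eqref{soli} becomes
\begin{equation}\label{norm}
\left\{\begin{array}{l}
\ell(D)u-s\,j_b(D)\eta=2u\eta,\\[3pt]
j_c(D)\eta-s\,j_d(D)u=u^2,
\end{array}\right.
\end{equation}
where $j_b=1+bk^2$, $j_d=1+dk^2$, $j_c=1-ck^2$, and
$$
\ell=1-\tau+\tau^2-ak^2,\qquad\tau(k)=\gamma^{-1}k\coth(hk).
$$
For $h=+\infty$ we read $\tau(k)=|k|/\gamma$. Since $1-\tau+\tau^2\ge\frac12(1+\tau^2)$ and $|k|\le\tau\le C\jb k$, we have
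\begin{equation}\label{ell}
\tfrac12(1+k^2)+|a|k^2\le\ell(k)\le C(1+k^2).
\end{equation}
The determinant of the linear part of \eqref{norm} is
$$
\Delta=\ell j_c-s^2j_bj_d .
$$
The speed $\omega$ is resonant, subsonic or supersonic according as $\Delta$ has a real zero, is positive, or is negative.

Suppose that $\omega$ is non-resonant, and let $\sigma=\pm1$ be the sign of $\Delta$. Since $Q(\sigma U)=Q(U)$, system \eqref{norm} is equation \eqref{abs} with
\begin{equation}\label{M}
U=\sigma(u,\eta),\qquad M=\frac1{|\Delta|}\begin{pmatrix}j_c&s\,j_b\\ s\,j_d&\ell\end{pmatrix}.
\end{equation}

\begin{prop}\label{exist}
Assume \eqref{abcd}, \eqref{semi} and $\omega\notin\mathcal R$. Then \eqref{norm} has a non-zero solution $(u,\eta)\in C_0(\R)^2$ such that $\sigma\hat u$ and $\sigma\hat\eta$ are non-negative, even, finite measures.
\end{prop}

We first record the behavior of $M$ at high frequencies.

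\begin{lema}\label{symbol}
Under the assumptions of Proposition \ref{exist}, and unless $s=c=0$, each entry $m$ of $M$ is even, continuous on $\R$ and smooth on $[0,+\infty)$, with
\begin{equation}\label{symb}
|m^{(j)}(k)|\le C\jb k^{-1-j}\qquad(k\ge0,\ j=0,1,2).
\end{equation}
The same is always true of $m=1/\ell$.
\end{lema}

\begin{proof}
On $[0,+\infty)$ the function $\ell$ is smooth. It differs from $1-k/\gamma+(\gamma^{-2}-a)k^2$ by a term that decays exponentially, together with its derivatives. Up to a term of the same kind, $\Delta$ is the polynomial
$$
\big(|c|(\gamma^{-2}-a)-s^2bd\big)k^4+\frac c\gamma k^3+\cdots .
$$
If $c<0$, the coefficient of $k^3$ is not zero. If $c=0$, then $s^2bd>0$ and the coefficient of $k^4$ is not zero. So the degree is $3$ or $4$. The numerators in \eqref{M} have degree at most $2$, and $\Delta$ does not vanish. This gives \eqref{symb}. For $1/\ell$ we use \eqref{ell} in the same way.
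\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
If $s>0$, all the entries of $M$ are positive. By Lemma \ref{symbol} they satisfy \eqref{H}, and Theorem \ref{abstract} applies.

If $s=0$, then $\sigma=1$ and the coefficients $b,d$ disappear. This case is variational, and we include the standard argument, based on the splitting of Brezis and Lieb \cite{BrL}. For real $u\in H^1(\R)$ let
$$
E(u)=\int u\,\ell(D)u\,dx,\qquad F(u)=\int u^2j_c(D)^{-1}u^2\,dx,\qquad S=\sup_{u\ne0}\frac{F(u)}{E(u)^2}.
$$
By \eqref{ell}, $E^{1/2}$ is an equivalent norm on $H^1(\R)$. Since $F(u)\le\|u\|_\infty^2\|u\|_2^2$, we have $0<S<\infty$.

Take $u_n$ with $E(u_n)=1$ and $F(u_n)\to S$. Then $\|u_n\|_\infty$ is bounded away from zero. After translations and extraction, $u_n\rightharpoonup u\neq0$ in $H^1(\R)$. Let $r_n=u_n-u$. We have $ur_n\to0$ and $r_n^2\rightharpoonup0$ in $L^2(\R)$, so that
$$
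F(u_n)=F(u)+F(r_n)+o(1),\qquad 1=E(u)+E(r_n)+o(1).
$$
Thus $S\le F(u)+S(1-E(u))^2\le SE(u)^2+S(1-E(u))^2$. Since $0<E(u)\le1$, this forces $E(u)=1$ and $F(u)=S$.

Replacing $\hat u$ by $|\hat u|$ does not change $E$ and does not decrease $F$. So we may assume that $\hat u$ is even and non-negative. The Euler-Lagrange equation is $S\,\ell(D)u=u\,j_c(D)^{-1}u^2$. We replace $u$ by $(2S)^{-1/2}u$ and set $\eta=j_c(D)^{-1}u^2$. This gives the required solution of \eqref{norm}.
\end{proof}

\begin{remark}\label{compare}
Let $b=d$, $a+b+c+d=\frac13$ and $c+d\ge0$, as for the Hamiltonian systems derived in \cite{BLS}. Then $|c|\le b\le\frac13+|a|$, and \eqref{ASrange} gives $s<|c|/(2b)$. By \eqref{ell}, $s\,j_b<\frac12j_c\le\ell$, so $\Delta>0$. Thus the speeds \eqref{ASrange} are subsonic at every depth, and Theorem \ref{main} covers them. If instead $c+d<0$ and $b$ is very large, the interval \eqref{ASrange} can meet $\mathcal R$. At such speeds the quadratic form used in \cite{AS} is not coercive.
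\end{remark}

\section{Regularity and asymptotics of the solitary waves}\label{sec4}

The next theorem completes the proof of Theorem \ref{main}(a). As in Bona and Li \cite{BL} and in \cite{AS}, the decay of the wave is inherited from that of the kernel.

\begin{teo}\label{decay}
The solution $(u,\eta)$ of Proposition \ref{exist} belongs to $(H^\infty(\R)\cap L^1(\R))^2$, and $\sigma\hat u$, $\sigma\hat\eta$ are everywhere positive. As $|x|\to\infty$,
$$
|u(x)|+|\eta(x)|=\begin{cases}O(e^{-\alpha|x|})\ \text{ for some }\alpha>0,&\text{if }\mu_2<+\infty,\\ O(x^{-2}),&\text{if }\mu_2=+\infty.\end{cases}
$$
\end{teo}

\begin{lema}\label{tail}
Let $G\in L^1(\R)$ and $\phi\in C_0(\R)$ be non-negative, with $\phi\le G*\phi^2$. Then $\phi\in L^1(\R)$. If $e^{\alpha|x|}G\in L^1(\R)$ for some $\alpha>0$, then $\phi=O(e^{-\alpha|x|})$. If $G=O(x^{-2})$, then $\phi=O(x^{-2})$.
\end{lema}

\begin{proof}
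For every $\vartheta>0$ we have $\phi^2\le\vartheta\phi+\psi$, with $\psi\ge0$ bounded and compactly supported. If $\vartheta\|G\|_1<1$, iteration gives
$$
\phi\le\sum_{n\ge1}\vartheta^{n-1}G^{*n}*\psi\in L^1(\R).
$$
If moreover $\vartheta\|e^{\alpha|x|}G\|_1<1$, the series converges in the norm $\|e^{\alpha|x|}\,\cdot\,\|_\infty$.

Suppose now that $G=O(x^{-2})$, and let $\Phi(R)=\sup_{|x|\ge R}\phi(x)$. We split $\int G(x-y)\phi^2(y)\,dy$ at $|y|=R/2$. For large $R$ we obtain
$$
\Phi(R)\le CR^{-2}\|\phi\|_2^2+\|G\|_1\Phi(R/2)^2\le C'R^{-2}+\tfrac18\Phi(R/2).
$$
So $W(R)=R^2\Phi(R)$ satisfies $W(R)\le C'+\frac12W(R/2)$ for large $R$, and is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decay}]
Let $m$ be one of the symbols in Lemma \ref{symbol}, and let $K_m\in L^1(\R)$ be the kernel of $m(D)$. If $h=+\infty$, the distribution $m''$ is the sum of an integrable function and a multiple of the Dirac mass at $0$. Hence $x^2K_m$ is bounded.

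If $h<+\infty$, then $\ell$ and $\Delta$ are even and holomorphic for $|\mathrm{Im}\,k|<\pi/h$. The expansions in the proof of Lemma \ref{symbol} hold uniformly as $\mathrm{Re}\,k\to+\infty$ in smaller strips. So there is $\alpha>0$ such that $m$ is holomorphic and $O(\jb k^{-1})$ for $|\mathrm{Im}\,k|<2\alpha$. By Cauchy's estimates, $m(\cdot\pm i\alpha)\in H^1(\R)$. By the Paley-Wiener theorem, $e^{\alpha|x|}K_m\in L^1(\R)$.

Unless $s=c=0$, we apply Lemma \ref{tail} to $\phi=|U|$, with $U$ as in \eqref{M}. If $s=c=0$, then $\eta=u^2$ and $u=2\ell(D)^{-1}u^3$. We then apply the lemma to $\phi=|u|$ with $G=2\|u\|_\infty|K_{1/\ell}|$. This proves the decay estimates, and $u,\eta\in L^1(\R)\cap L^\infty(\R)$.

The operators $m(D)$ map $H^n(\R)$ to $H^{n+1}(\R)$. The nonlinear terms are in $L^2(\R)$, and $H^n(\R)$ is an algebra for $n\ge1$. By induction, $u,\eta\in H^\infty(\R)$.

The functions $f_1=\sigma\hat u$ and $f_2=\sigma\hat\eta$ are continuous, even and non-negative. The set $Z=\{f_1>0\}$ is open and symmetric. It is not empty, since $u=0$ implies $\eta=0$. If $s>0$, then $f_1\ge m_{12}\,f_1*f_1$, so $Z+Z\subset Z$. If $s=0$, then $\ell f_1=2f_1*(j_c^{-1}(f_1*f_1))$. In both cases $Z+(Z+Z)\subset Z$. As $Z+Z$ is a neighborhood of $0$, we get $Z=\R$. Finally, $f_2\ge\ell|\Delta|^{-1}(f_1*f_1)>0$.
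\end{proof}

\section{Non-existence of solitary waves with a one-signed spectrum}\label{sec5}

\subsection{Resonant speeds}
The following result does not use \eqref{semi}. Since $0\notin\mathcal R$, it implies Theorem \ref{main}(b).

\begin{prop}\label{necessary}
Assume \eqref{abcd} and $s>0$. If \eqref{norm} has a solitary wave with a one-signed spectrum, then $\Delta$ has no real zero, and $\Delta\hat u>0$ almost everywhere.
\end{prop}

\begin{proof}
The functions $\hat u$ and $\hat\eta$ are even, belong to $L^2(\R)$ and have the same sign. So $\hat u*\hat u$ and $\hat u*\hat\eta$ are continuous and non-negative. Also $u\ne0$, by the second equation in \eqref{norm}. Inverting the linear part, we find
\begin{equation}\label{elim}
\Delta\hat u=2j_c\,(\hat u*\hat\eta)+s\,j_b\,(\hat u*\hat u)\ge s\,\hat u*\hat u\qquad\text{a.e.}
\end{equation}
The open set $Z=\{\hat u*\hat u>0\}$ contains $0$. By \eqref{elim}, $\hat u\neq0$ almost everywhere on $Z$. Hence $Z+Z\subset Z$, and so $Z=\R$.

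Suppose that $\Delta(k_0)=0$. Since $\Delta$ is locally Lipschitz, \eqref{elim} gives $|\hat u(k)|\ge C^{-1}|k-k_0|^{-1}$ for almost every $k$ near $k_0$. This contradicts $\hat u\in L^2(\R)$.
\end{proof}

\subsection{The quasilinear systems}
Let $c=bd=0$ and $b+d>0$. Then $\Omega(k)$ has a finite limit $\Omega_\infty>0$ as $k\to\infty$.

\begin{teo}\label{quasi}
Assume \eqref{abcd}, $c=bd=0$, $b+d>0$ and $\Omega_\infty>\Omega(0)$. The last condition holds, in particular, if $a+b+d=\frac13$ and $\mu/\gamma^2\le\mu_2\le+\infty$. Then every speed $\omega>0$ with
$$
\Omega_\infty^2\le\omega^2<3\Omega_\infty^2-2\Omega(0)^2
$$
is supersonic, but there is no solitary wave of speed $\omega$ in $H^\infty(\R)\times H^\infty(\R)$ with a one-signed spectrum.
\end{teo}

\begin{proof}
Put $j=j_bj_d=1+(b+d)k^2$, $s_\infty^2=(\gamma^{-2}-a)/(b+d)$ and $\tau_0=\tau(0)=1/(\gamma h)$. Let
$$
\alpha=s_\infty^2-\ell(0),\qquad\beta=s^2-s_\infty^2 .
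$$
The hypotheses say that $\alpha>0$ and $0\le\beta<2\alpha$. In the particular case mentioned we have $s_\infty>1$ and $\tau_0\le1$, so $\ell(0)\le1$ and $\alpha>0$.

We have $\tau\ge\tau_0$ and $\tau^2\le\tau_0^2+k^2/\gamma^2$, because $\coth^2y\le1+y^{-2}$. Hence $\ell\le s_\infty^2j-\alpha$, and
\begin{equation}\label{Dq}
-\Delta\ge\beta j+\alpha>0,\qquad \lambda(k):=\frac{|\Delta(k)|}{j(k)}\to\beta\quad\text{as }|k|\to\infty .
\end{equation}
So $\omega$ is supersonic.

Suppose that a wave exists. By Proposition \ref{necessary}, $f=-\hat u$ is positive almost everywhere and $g=-\hat\eta$ is non-negative. Both are even and have finite moments of all orders. From \eqref{norm},
\begin{equation}\label{fg}
g=s\,j_df-f*f,\qquad s\,j_bg=\ell f+2f*g,\qquad|\Delta|f=2f*g+s\,j_b\,(f*f).
\end{equation}
In particular $0<g\le s\,j_df$ almost everywhere. Let $A=\int f$ and $B=\int jf$. We claim that
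\begin{equation}\label{claim}
2sA\le\beta .
\end{equation}

If $d=0$, the third equation in \eqref{fg} gives $\lambda f\ge s\,f*f$. If $b=0$, the second equation and $f\ge g/(sj)$ give $\lambda g\ge2s\,f*g$. We test these inequalities with $\varphi_R(k)=(k^2-R^2)_+$. The function $y\mapsto(y-R^2)_+$ is convex and superadditive on $[0,+\infty)$, so
$$
\tfrac12\big(\varphi_R(k+k')+\varphi_R(k-k')\big)\ge(k^2+k'^2-R^2)_+\ge\varphi_R(k)+\varphi_R(k').
$$
By evenness, it follows that
$$
\int\varphi_R\,(f*f)\ge2A\int\varphi_Rf,\qquad\int\varphi_R\,(f*g)\ge A\int\varphi_Rg .
$$
The integrals on the right are finite and positive. In both cases we obtain $\sup_{|k|\ge R}\lambda\ge2sA$. Letting $R\to\infty$ proves \eqref{claim}.

We now integrate the third equation in \eqref{fg}. Using \eqref{Dq} and $g\le s\,j_df$, we get
$$
\beta B+\alpha A\le2sA\int j_df+s\Big(A^2+2bA\int k^2f\Big)=2sAB+sA^2 .
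$$
By \eqref{claim}, this gives $\alpha\le sA\le\beta/2$, a contradiction.
\end{proof}

\subsection{A solitary wave at a resonant speed}\label{example}
Take $\mu_2=+\infty$, $s=1$ and
$$
(a,b,c,d)=\gamma^{-2}\big(-\tfrac23,\tfrac{26}3,0,1\big).
$$
Then \eqref{abcd} and \eqref{semi} hold, and $\omega=\Omega(0)\in\mathcal R$. In the variable $y=\gamma x/2$,
$$
\ell(D)=1-\tfrac12|D|-\tfrac5{12}\partial_y^2,\qquad j_b(D)=1-\tfrac{13}6\partial_y^2,\qquad j_d(D)=1-\tfrac14\partial_y^2 .
$$
The function $P=(1+y^2)^{-1}$ satisfies
\begin{gather*}
|D|P=2P^2-P,\qquad|D|P^2=4P^3-2P^2-\tfrac12P,\\
-P''=8P^3-6P^2,\qquad-(P^2)''=24P^4-20P^3 .
\end{gather*}
For $u=3P-6P^2$ and $\eta=3P-\frac32P^2$, these identities give
$$
j_d(D)u+u^2=\eta,\qquad\ell(D)u-j_b(D)\eta=18P^2-45P^3+18P^4=2u\eta .
$$
So $(u,\eta)$ is a solitary wave. In accordance with Theorem \ref{main}(b), its spectrum is not one-signed: in the variable $y$, $\hat\eta$ is a multiple of $(3-|k|)e^{-|k|}$. Note that $a+b+c+d\neq\frac13$ in this example.

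\section{Existence of solitary wave solutions for the $abcd$ systems}\label{sec6}

Theorem \ref{abstract} also applies to the surface wave systems of \cite{BCS},
\begin{equation}\label{surf}
\left\{\begin{array}{l}
\zeta_t+v_x+(\zeta v)_x+av_{xxx}-b\zeta_{xxt}=0,\\[2pt]
v_t+\zeta_x+vv_x+c\zeta_{xxx}-dv_{xxt}=0 .
\end{array}\right.
\end{equation}
Solitary waves are known for various subfamilies and ranges of speeds; see for instance \cite{Ch,BC,CNS}, and \cite{CJ} for two non-Hamiltonian families. We obtain the following general statement.

\begin{teo}
Assume \eqref{abcd}. Let $s>0$ be such that $s^2bd\ne ac$ and
$$
(1-ak^2)(1-ck^2)\ne s^2(1+bk^2)(1+dk^2)\qquad\text{for all }k\in\R .
$$
Then \eqref{surf} has an even, smooth, exponentially decaying solitary wave of speed $s$.
\end{teo}

\begin{proof}
The substitution $(\zeta,v)=-2(\eta,u)(x-st)$ leads to \eqref{norm} with $\ell=1-ak^2$. Here $\Delta$ is a polynomial of degree $4$ with no real zero. So the entries of \eqref{M} are positive rational functions that satisfy \eqref{H}, and their kernels decay exponentially. We apply Theorem \ref{abstract} and argue as in the proof of Theorem \ref{decay}.
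\end{proof}

\section{Conclusion and open problems}\label{sec7}

Under \eqref{semi}, a B-FD system has a solitary wave with a one-signed spectrum exactly at the non-resonant speeds. The following questions remain open.
\begin{itemize}
\item Find the exact set of speeds for the two quasilinear families. Theorem \ref{quasi} does not exclude waves whose spectrum changes sign.
\item Decide whether solitary waves of resonant speed are exceptional, and whether any exist when $a+b+c+d=\frac13$.
\item Study the uniqueness and the stability of the waves of Theorem \ref{main}.
\end{itemize}

\appendix
\section{Two classical tools}

The first is a form of Krasnosel'skii's theorem on the expansion of a cone; see \cite{Kr} and \cite[Section 12]{Am}.

\begin{teo}\label{kras}
Let $\mathcal C$ be a closed convex cone in a Banach space, with $\mathcal C\cap(-\mathcal C)=\{0\}$. Let $T:\mathcal C\to\mathcal C$ be continuous and map bounded sets to relatively compact sets. Let $0<r<R$ and $e\in\mathcal C\setminus\{0\}$. Suppose that, for $f\in\mathcal C$,
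\begin{enumerate}
\item[(i)] $f\ne\lambda T(f)$ whenever $\|f\|=r$ and $0\le\lambda\le1$;
\item[(ii)] $f\ne T(f)+te$ whenever $\|f\|=R$ and $t\ge0$.
\end{enumerate}
Then $T$ has a fixed point $f\in\mathcal C$ with $r<\|f\|<R$.
\end{teo}

The second goes back to Rajchman; see the survey \cite{Ly}. We recall its short proof.

\begin{lema}\label{raj}
Let $g$ be a finite complex measure on $\R$ such that $\check g(x)\to0$ as $x\to+\infty$. Then $|g|^\vee\in C_0(\R)$.
\end{lema}

\begin{proof}
Write $|g|=\psi g$ with $|\psi|=1$. The trigonometric polynomials $p(k)=\sum_jc_je^{iky_j}$ are dense in $L^1(|g|)$, by the Hahn-Banach theorem and the injectivity of the Fourier transform on measures. For such a $p$,
$$
(pg)^\vee(x)=\sum_jc_j\check g(x+y_j)\to0\qquad\text{as }x\to+\infty,
$$
and $\|(pg)^\vee-|g|^\vee\|_\infty\le\|p-\psi\|_{L^1(|g|)}$. Hence $|g|^\vee$ tends to $0$ at $+\infty$. Since $|g|$ is real, $|g|^\vee(-x)$ is the complex conjugate of $|g|^\vee(x)$. So $|g|^\vee$ also tends to $0$ at $-\infty$.
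\end{proof}

\end{document}
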